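\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Ein}{\operatorname{Ein}}

\begin{document}

\title{The speed limit of synchronization with distributed delays}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\noindent
For identical oscillators with distributed coupling delays, the stability of synchrony is set by the mean delay $\tau$, while the rate of synchronization also depends on the shape of the distribution.
We find the highest rate allowed by any shape and any coupling strength, on an arbitrary directed network without self-coupling.
Up to absolute constant factors it is $\tau^{-1}\ln[1+\ln(1+1/D)]$, where $D$ is the spread of the inverse Laplacian eigenvalues.
For small $D$ we determine it up to a bounded multiple of $1/\tau$, and show that a kernel built from Dickman's function is optimal to this accuracy.
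With this kernel the rate of a complete graph grows without bound as the coupling increases.
Every other undirected network of $N$ oscillators is limited to $(e^{\gamma}+o(1))\,\tau^{-1}\ln\ln N$, where $\gamma$ is Euler's constant, and this limit is sharp.
\end{abstract}

\maketitle

Signals exchanged by oscillators take time to arrive.
Such delays shift the collective frequency and decide which synchronized states are stable \cite{schuster,yeung,earl}.
Often the arrival time is spread over a distribution.
Wetzel, Morelli, Oates, J\"ulicher and Ares \cite{wetzel} found that the frequency and stability of the synchronized state then involve the distribution only through its mean.
For the equivalent consensus problem, Atay \cite{atay} proved convergence on directed networks with a spanning tree, for any distribution of bounded support.

These criteria give the sign of the synchronization rate but not its size.
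Ref.~\cite{wetzel} computed the rate for two oscillators with a discrete or an exponentially distributed delay.
The two rates differ, and each peaks at a finite coupling strength.
Rates and speed limits are also known for discrete delays in networks of pulse-coupled oscillators \cite{timme} and of phase oscillators \cite{jorg}, and there are related limits for consensus with processing delays \cite{hunt,hod,moradian}.
In these works the shape of the delay is fixed in advance.
Optimization over all shapes has been carried out for the stability region of a scalar equation \cite{bernard}.
Memory terms have been optimized in discrete-time consensus algorithms \cite{yi}, where they need be neither positive nor of given mean.
To our knowledge, the highest rate compatible with a given mean transmission delay has not been determined, even for two oscillators.

In this letter we determine this rate, up to absolute constants, for every network without self-coupling.
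We obtain its exact asymptotic form for well connected networks and for poorly connected undirected ones.
The upper bounds hold for all delay distributions and coupling strengths, and the lower bounds come from explicit distributions.

We use the model of Ref.~\cite{wetzel}, with weighted links,
\begin{equation}
\dot\theta_k=\omega+K\sum_{l=1}^N d_{kl}\,
h\!\left(\int_0^\infty\! g(ds)\,\theta_l(t-s)-\theta_k(t)\right).
\label{eq:model}
\end{equation}
Here $\theta_k$ is the unwrapped phase of oscillator $k$, $\omega$ the intrinsic frequency, $K$ the coupling strength and $h$ a smooth periodic function.
The kernel $g$ is any probability distribution on $[0,\infty)$ with mean $\tau>0$, and may have atoms.
The matrix $d$ is nonnegative, with unit row sums and zero diagonal.
We assume that its eigenvalue $\zeta_1=1$, with eigenvector $\mathbf 1=(1,\dots,1)^T$, is simple.
This is the spanning tree condition, without which the network cannot synchronize \cite{atay}.
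The other eigenvalues $\zeta_2,\dots,\zeta_N$ lie in the closed unit disc.
We do not require $d$ to be diagonalizable.\\

\noindent
\emph{Maximal synchronization rate.}
A synchronized state $\theta_k=\Omega t$ obeys $\Omega=\omega+Kh(-\Omega\tau)$.
A small perturbation $q=(q_1,\dots,q_N)^T$ and the delayed signal $p$ that it produces satisfy
\begin{equation}
\dot q=\alpha\,(d\,p-q),\qquad p(t)=\int_0^\infty g(ds)\,q(t-s),
\label{eq:lin}
\end{equation}
with effective coupling $\alpha=Kh'(-\Omega\tau)$.
The stable regime is $\alpha>0$ \cite{wetzel}.
All positive values occur, since $\alpha=K$ for $h=\sin$ and $\Omega=\omega=2\pi/\tau$.

A history is a bounded measurable function $q$ on $t\le0$.
This includes a kick, for which $q=0$ before $t=0$.
The synchronization rate $r$ is the supremum of all $\sigma\geq0$ such that every history has a constant $q_\infty$ with
\begin{equation}
|q(t)-q_\infty\mathbf 1|+|p(t)-q_\infty\mathbf 1|=O(e^{-\sigma t}).
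\label{eq:rate}
\end{equation}
For discrete and exponential kernels, $r$ equals $-\Re\lambda$ for the leading nonzero characteristic root $\lambda$, as in Ref.~\cite{wetzel}.
The speed limit of the network is
\begin{equation}
R=\sup_{\alpha>0,\;g}\; r\tau ,
\end{equation}
where $g$ runs over all kernels of mean $\tau$.
Rescaling time shows that $R$ depends on $d$ alone.

The size of $R$ is governed by a single number,
\begin{equation}
D=\max_{i,j\ge2}|\kappa_i-\kappa_j|,\qquad \kappa_j=\frac1{1-\zeta_j},
\end{equation}
the spread of the inverse nonzero eigenvalues of the Laplacian $I-d$.
We prove four statements.

(i) If $D=0$ then $R=\infty$.
In fact there is one fixed kernel for which $r\to\infty$ as $\alpha\to\infty$.

(ii) If $D>0$ then
\begin{equation}
\frac{1}{2(1+D)}\le R\le\frac 8D .
\label{eq:general}
\end{equation}

(iii) Let $L=\ln\ln(1/D)$. For all sufficiently small $D>0$,
\begin{equation}
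R=\frac{N e^{\gamma}}{N-1}\,(L+\ln L+\vartheta),\quad 0\le\vartheta\le2+o(1).
\label{eq:sharp}
\end{equation}
The threshold on $D$ and the term $o(1)$, which vanishes as $D\to0$, are independent of $N$ and of the network.

(iv) If the eigenvalues are real, as for undirected networks, and the largest nontrivial one is $\zeta_2>0$, then
\begin{equation}
1-\zeta_2\le R\le\ln(1/\zeta_2).
\label{eq:real}
\end{equation}
In particular $R=D^{-1}+O(D^{-2})$ as $D\to\infty$.

Using (iii) for small $D$ and (ii) otherwise, we obtain absolute constants $c_1,c_2>0$ such that every network obeys
\begin{equation}
c_1\le\frac{R}{\ln[1+\ln(1+1/D)]}\le c_2 \qquad (D>0).
\label{eq:law}
\end{equation}

We will need two consequences of $\operatorname{Tr}d=0$.
The nontrivial eigenvalues have average $-1/(N-1)$, and
$|\zeta_i-\zeta_j|=|1-\zeta_i||1-\zeta_j||\kappa_i-\kappa_j|\le4D$.
Moreover one of them has negative real part, and for that one $|\kappa_i-1|=|\zeta_i|/|1-\zeta_i|<1$.
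Hence, for all $j\ge2$,
\begin{equation}
\Big|\zeta_j+\frac1{N-1}\Big|\le4D,\qquad |\kappa_j-1|<1+D .
\label{eq:trace}
\end{equation}
For real eigenvalues the smallest $\kappa_j$ lies in $[1/2,1)$.
Then $1/(1-\zeta_2)=D+O(1)$, so the last claim in (iv) follows from Eq.~(\ref{eq:real}).\\

\noindent
\emph{Response to a kick.}
We first prove the upper bounds in (ii) and (iv).
We may suppose $r>0$; if $r$ is infinite, read it as an arbitrary positive number.
With hats denoting Laplace transforms, let
\begin{equation}
F(\lambda)=\frac{\alpha\,\hat g(\lambda)}{\alpha+\lambda},\qquad \mu=\tau+\frac1\alpha .
\end{equation}
This is the transform of a probability density $f$ with mean $\mu$.
For a kick $q(0)=v$ along an eigenvector with eigenvalue $\zeta$, Eq.~(\ref{eq:lin}) gives
\begin{equation}
\alpha\,\hat p=\frac{F}{1-\zeta F}\,v,\qquad \Re\lambda>0 .
\label{eq:kick}
\end{equation}
Complex $v$ is allowed by linearity.

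Take $\zeta=1$.
By Eq.~(\ref{eq:rate}), $H=F/(1-F)$ continues analytically to the half-plane $\Pi=\{\Re\lambda>-r\}$, apart from a simple pole at $0$.
The residue is $1/\mu$.

Take $\zeta=\zeta_j$ with $j\ge2$.
The solution stays parallel to $v$, so $q_\infty=0$ and $\hat p$ is analytic in $\Pi$.
The same is then true of
\begin{equation}
P_j=1-\frac{(1-\zeta_j)F}{1-\zeta_jF}=\frac{1-F}{1-\zeta_jF}=\frac{\kappa_j}{H+\kappa_j}.
\label{eq:P}
\end{equation}
The last form holds throughout $\Pi$ by continuation.
It shows that $H$ never equals $-\kappa_j$ in $\Pi$, and that the only zero of $P_j$ is $\lambda=0$, where $P_j'(0)=\kappa_j\mu$.
By the Riemann--Lebesgue lemma, $P_j\to1$ as $|\lambda|\to\infty$ in $\Re\lambda\ge-\sigma$, for each $\sigma<r$.
None of this requires the integral defining $\hat g$ to converge in $\Pi$.

Fast relaxation thus forces an analytic function to omit values.
Arguments of this kind are familiar from simultaneous stabilization in control theory \cite{blondel,bergweiler}.
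Choose $i,j$ with $|\kappa_i-\kappa_j|=D>0$ and set
\begin{equation}
w=\frac{\kappa_i-\kappa_j}{H+\kappa_i}=\frac{\kappa_i-\kappa_j}{\kappa_i}\,P_i .
\label{eq:w}
\end{equation}
This function is analytic in $\Pi$, vanishes only at $0$, never equals $1$, and has $|w'(0)|=D\mu$.

The Hurwitz--Carath\'eodory theorem \cite{nehari} states that a function analytic in the unit disc, which vanishes at the origin and nowhere else and omits the value $1$, has derivative at most $16$ in modulus at the origin.
We apply it to $w(2rz/(1-z))$, $|z|<1$, and find $2rD\mu\le16$, that is,
\begin{equation}
r\,(\tau+1/\alpha)\le 8/D .
\label{eq:hurwitz}
\end{equation}
This proves the upper bound in (ii).

For a real eigenvalue $0<\zeta<1$, Eq.~(\ref{eq:kick}) reads $\alpha p=v\sum_{n\ge1}\zeta^{n-1}f^{*n}$, where $*$ denotes convolution.
The terms of the sum are nonnegative, and $e^{\sigma t}p$ is integrable for $\sigma<r$.
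This forces $\zeta\int e^{\sigma s}f(s)\,ds<1$.
Jensen's inequality gives $\zeta e^{\sigma\mu}<1$, which proves the upper bound in (iv).\\

\noindent
\emph{Kernels for networks with slow modes.}
The lower bounds in (ii) and (iv) are reached by delaying only a fraction $a\in(0,1]$ of the signal:
\begin{equation}
g(s)=(1-a)\,\delta(s)+ab\,e^{-bs},\qquad b=a/\tau .
\label{eq:broad}
\end{equation}
Then $p=(1-a)q+au$ with $\dot u=b(q-u)$, so Eq.~(\ref{eq:lin}) becomes a system of $2N$ ordinary differential equations.
Its exponents solve
\begin{equation}
(\lambda+b)\,[\lambda+\alpha-\alpha(1-a)\zeta_j]=\alpha ab\,\zeta_j .
\end{equation}
For $j=1$ they are $-b-\alpha a$ and $0$, the latter being the uniform phase shift.
For $j\ge2$ the sum of the two roots has real part at most $-\alpha a$.
As $\alpha\to\infty$ one root tends to
\begin{equation}
\lambda_j=-\frac{b}{1+a(\kappa_j-1)},
\end{equation}
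and so the real part of the other tends to $-\infty$.

For $a=1$ we have $\lambda_j\tau=-(1-\zeta_j)$, which completes (iv).
For $a=1/(1+D)$, Eq.~(\ref{eq:trace}) gives $|a(\kappa_j-1)|<1$.
Since $\Re[1/(1+z)]>1/2$ for $|z|<1$, we get $-\tau\Re\lambda_j>a/2$.
This completes (ii).\\

\noindent
\emph{Kernels for well connected networks.}
We now prove (i) and the lower bound in (iii).
Dickman's function $\rho$ is the continuous solution of $x\rho'(x)=-\rho(x-1)$ for $x>1$, with $\rho=1$ on $[0,1]$.
It is positive and nonincreasing, satisfies $\rho(x)\le1/\Gamma(x+1)$, and has the transform \cite{tenenbaum}
\begin{equation}
\hat\rho(z)=e^{\gamma-\Ein(z)},\qquad \Ein(z)=\int_0^z\frac{1-e^{-x}}{x}\,dx .
\end{equation}
Let $g_0$ be the distribution for which the delay exceeds $s$ with probability $\rho(s/T)$.
Its density is $\rho(s/T-1)/s$ for $s>T$ and zero for $s<T$.
Its mean is $e^\gamma T$, and
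\begin{equation}
1-\hat g_0(\lambda)=\lambda T\,e^{\gamma-\Ein(\lambda T)} .
\label{eq:g0}
\end{equation}
The useful property is that the right side has no zero in the complex plane except $\lambda=0$.
Integration by parts shows that $\lambda\hat g_0(\lambda)$ is bounded in every half-plane $\Re\lambda\ge-\sigma$.

Our kernel is the mixture
\begin{equation}
g=(N-1)\sum_{n\ge1}\frac{g_0^{*n}}{N^n},\qquad \tau=\frac{Ne^\gamma}{N-1}\,T .
\label{eq:dickman}
\end{equation}
It depends only on $N$ and $\tau$.
We claim that, for $\sigma>0$,
\begin{equation}
4D\,\hat g_0(-\sigma)<1\ \Longrightarrow\ r\ge\sigma\ \text{ for all large }\alpha .
\label{eq:claim}
\end{equation}

To see this, note that Eq.~(\ref{eq:dickman}) implies $Np=g_0*[(N-1)q+p]$, where the convolution extends over the whole past.
For $t\geq0$ we insert
\begin{equation}
q(t)=e^{-\alpha t}q(0)+\alpha\int_0^te^{-\alpha(t-s)}\,d\,p(s)\,ds
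\label{eq:q}
\end{equation}
and obtain a Volterra equation $p=M*p+\xi$ on $t\ge0$, with
\begin{equation}
\hat M(\lambda)=\frac{\hat g_0(\lambda)}N\Big[I+(N-1)\frac{\alpha}{\alpha+\lambda}\,d\Big].
\end{equation}
The forcing $\xi$ collects the contributions of the history and of $q(0)$.
It is $O(e^{-\alpha t})$, because $g_0$ has all exponential moments.
The eigenvalues of $I-\hat M$ are
\begin{equation}
B_j=1-\tilde\zeta_j\,\hat g_0+\frac{N-1}{N}\,\frac{\lambda\hat g_0}{\alpha+\lambda},
\end{equation}
where $\tilde\zeta_j=[1+(N-1)\zeta_j]/N$.

Consider $\Re\lambda\ge-\sigma$ and $\alpha>2\sigma$.
The last term of $B_j$ is uniformly $O(1/\alpha)$.
For $j\ge2$, Eq.~(\ref{eq:trace}) gives $|\tilde\zeta_j\hat g_0|\le4D\hat g_0(-\sigma)<1$, so $B_j$ has no zero when $\alpha$ is large.
For $j=1$, Eq.~(\ref{eq:g0}) shows that $\lambda\hat g_0/(1-\hat g_0)$ is bounded, so $B_1=(1-\hat g_0)[1+O(1/\alpha)]$.
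Thus for large $\alpha$ the only zero of $\det(I-\hat M)$ in this half-plane is a simple one at the origin.

The solution is $p=\xi+M*\xi+X*\xi$, where $\hat X=\hat M^2(I-\hat M)^{-1}$ is $O(|\lambda|^{-2})$ at infinity.
Moving the inversion contour to $\Re\lambda=-\sigma$ gives $X(t)=X_\infty+O(e^{-\sigma t})$.
The residue $X_\infty$ is annihilated by $I-\hat M(0)=(1-1/N)(I-d)$, so its columns are multiples of $\mathbf 1$.
Hence $p=q_\infty\mathbf 1+O(e^{-\sigma t})$ for some constant $q_\infty$.
Eq.~(\ref{eq:q}) gives the same for $q$, which proves Eq.~(\ref{eq:claim}).

If $D=0$ every $\sigma$ is admissible, and (i) follows.
For small $D>0$ take $\sigma T=Y$, where from now on
\begin{equation}
Y=L+\ln L .
\end{equation}
We use Eq.~(\ref{eq:g0}), the expansion $-\Ein(-Y)=e^Y[1+O(1/Y)]/Y$, and $\ln D=-e^L$. They give
\begin{equation}
\ln[4D\hat g_0(-\sigma)]=-e^L\,\frac{\ln L+O(1)}{L},
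\end{equation}
which is negative for small $D$.
Therefore $R\ge\sigma\tau=Ne^\gamma Y/(N-1)$, the lower bound in (iii).\\

\noindent
\emph{Optimality of the Dickman kernel.}
It remains to prove the upper bound in (iii).
We bound the logarithm of $P_i$ in a half-plane and then truncate its inverse transform, in the manner of Littlewood's estimates for $L$-functions \cite{littlewood}.
The positivity of $g$ supplies the constant $e^\gamma$.

Let $0<D\le1/16$, keep $w$ from Eq.~(\ref{eq:w}), and drop the index $i$ from $\zeta_i$, $\kappa_i$ and $P_i$.
Since $D>0$ we have $N\ge3$, and Eq.~(\ref{eq:trace}) gives $|\zeta|\le3/4$.
Thus $1/2\le|\kappa|\le4$.
On the imaginary axis $|F|\le1$, so $|P|\le8$ and $|w|\le16D\le1$.

We first carry this bound to the line $\Re\lambda=-\sigma$, where $\sigma=(1-\epsilon)r$ and $0<\epsilon\le1/4$.
Landau's theorem in the form given by Hempel \cite{hempel} implies the following.
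If $w$ is analytic and omits $0$ and $1$ in a disc of radius $\ell$, then at the center
\begin{equation}
|w'|\le\frac2\ell\,|w|\,\big(\big|\ln|w|\big|+5\big).
\label{eq:landau}
\end{equation}
Join the point $-\sigma+iy$, $y\ge0$, to the imaginary axis by the path $-\sigma+iy+(1+i)t$, $0\le t\le\sigma$.
For $y<0$ use the mirror image.
The path stays at distance at least $\sigma/\sqrt2>r/2$ from the origin, and at distance $\epsilon r+t\le r$ from the edge of $\Pi$.
So Eq.~(\ref{eq:landau}) applies with $\ell=(\epsilon r+t)/2$.
The function $U=5+\max(0,\ln|w|)$ then obeys $|d\ln U/dt|\le4\sqrt2/(\epsilon r+t)$ almost everywhere, and $U=5$ at $t=\sigma$.
Integration gives $U\le5\epsilon^{-6}$ at $t=0$. Therefore
\begin{equation}
\ln|P(-\sigma+iy)|\le A\equiv\ln(4/D)+5\epsilon^{-6}
\label{eq:A}
\end{equation}
for all real $y$.

Next we remove the zero of $P$ and define
\begin{equation}
V(\lambda)=\ln\Big[\frac{\lambda+2\sigma}{\lambda}\,P(\lambda)\Big],
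\end{equation}
with the branch that vanishes at infinity.
This function is analytic and bounded in $\Re\lambda\ge-\sigma$, and $\Re V(0)=\ln(2\sigma\mu|\kappa|)$.
On the boundary line $|\lambda+2\sigma|=|\lambda|$, so $\Re V\le A$ there.
For $\Re\lambda>0$, Eq.~(\ref{eq:P}) yields
\begin{equation}
V=\int_0^\infty\! e^{-\lambda s}\,\frac{1-e^{-2\sigma s}}{s}\,ds-\sum_{n\ge1}\frac{1-\zeta^n}{n}F^n .
\label{eq:series}
\end{equation}
For $\zeta=0$ the sum is the transform of the harmonic renewal measure of $f$ \cite{greenwood}.
For every $\zeta$ in the unit disc its coefficients have nonnegative real part.

We estimate in two ways the integral
\begin{equation}
J=\frac1{2\pi i}\int_{\Re\lambda=\sigma/2}\!\!V m\,d\lambda,\qquad
m(\lambda)=\frac{\sigma\,e^{\lambda Y/\sigma}}{\lambda(\sigma-\lambda)} .
\end{equation}
If $V$ is replaced by $e^{-\lambda s}$, residues give the positive value $\varphi(s)=\min(1,e^{Y-\sigma s})$.
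So $F^n$ contributes $\int\varphi f^{*n}ds\ge0$.
Eq.~(\ref{eq:series}) converges absolutely and uniformly on the contour, and we may integrate it term by term:
\begin{align}
\Re J&\le\int_0^\infty\varphi(s)\,\frac{1-e^{-2\sigma s}}s\,ds\le\Ein(2Y)+\frac1Y\nonumber\\
&\le\gamma+\ln(2Y)+e^{-2Y}+\frac1Y .
\label{eq:Jup}
\end{align}
The last step uses $\Ein(z)=\gamma+\ln z+\int_z^\infty e^{-x}dx/x$ and $2Y\geq1$.

For the second estimate we move the contour to $\Re\lambda=-\sigma$, collecting the residue $V(0)$.
On this line $\overline V$ coincides with $\overline{V(-2\sigma-\bar\lambda)}$, which is analytic and bounded to the left of the line.
There $m$ is analytic and $O(|\lambda|^{-2})$.
Closing to the left shows that $(\overline V-2A)\,m$ integrates to zero.
Adding this zero integral, we find
\begin{equation}
J=V(0)-\frac1\pi\int_{-\infty}^\infty\big[(A-\Re V)\,m\big]_{\lambda=-\sigma+iy}\,dy .
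\end{equation}
Here $A-\Re V\ge0$ and $|m|\le e^{-Y}\sigma/(\sigma^2+y^2)$.
Poisson's formula for the half-plane then gives
\begin{equation}
|J-V(0)|\le e^{-Y}\,[A-\Re V(0)] .
\label{eq:Jdown}
\end{equation}

If $\Re V(0)\ge0$, Eqs.~(\ref{eq:Jup}) and (\ref{eq:Jdown}) combine to
\begin{equation}
\sigma\mu|\kappa|\le e^\gamma\,Y\exp\Big(\frac1Y+e^{-2Y}+Ae^{-Y}\Big).
\label{eq:key}
\end{equation}
If $\Re V(0)<0$ then $\sigma\mu|\kappa|<1/2$, and Eq.~(\ref{eq:key}) holds as well.
Now choose $\epsilon=L^{-2}$.
Then $A=e^L+O(L^{12})$ and $Ae^{-Y}=[1+o(1)]/L$, so the right side is $e^\gamma[Y+2+o(1)]$.
Finally $r=\sigma/(1-L^{-2})$, and $1/|\kappa|\le N/(N-1)+4D$ by Eq.~(\ref{eq:trace}). Hence
\begin{equation}
r\,(\tau+1/\alpha)\le\frac{Ne^\gamma}{N-1}\,[L+\ln L+2+o(1)],
\end{equation}
with an error term that depends only on $D$.
This completes the proof of (iii).\\

\noindent
\emph{Dependence on network topology.}
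For uniform all-to-all coupling every nontrivial eigenvalue equals $-1/(N-1)$, so $D=0$.
This includes the pair of oscillators solved in Ref.~\cite{wetzel}, whose rate at strong coupling tends to $0$ for a discrete delay and to $2/\tau$ for an exponential kernel.
With the kernel of Eq.~(\ref{eq:dickman}) and the same mean delay, the rate tends to infinity.
The existence of an optimal coupling strength therefore depends on the shape of the distribution.

No other undirected graph escapes the limit.
For an undirected graph with $d_{kl}=1/n_k$ on the links, $n_k$ being the degree, $d$ is diagonally similar to a symmetric matrix.
A missing link gives a vanishing $2\times2$ principal block, so $\zeta_2\ge0$ by interlacing.
The smallest eigenvalue is at most $-1/(N-1)$.
Thus $D\ge1/N$, and (ii) and (iii) give, for large $N$,
\begin{equation}
R\le e^\gamma(\ln\ln N+\ln\ln\ln N)+O(1).
\label{eq:N}
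\end{equation}
Equality holds, up to the $O(1)$ term, for the complete graph with one link removed.
Its nontrivial eigenvalues are $0$, $-1/(N-1)$ and $-2/(N-1)$, so $D=2/(N+1)$.

Sparse networks can also be fast.
A noncomplete regular graph of degree $n$ has an eigenvalue at most $-1/n$, by interlacing on a link, and so $D\ge1/(n+1)$.
For expanders with $\max_{j\ge2}|\zeta_j|=O(n^{-1/2})$ we also have $D=O(n^{-1/2})$.
Then $R=e^\gamma(\ln\ln n+\ln\ln\ln n)+O(1)$ for large $n$, whatever the number of oscillators.

On directed networks the shape can change the power of $N$.
A unidirectional ring has $D=\cot(\pi/N)$.
So $R$ is of order $1/N$, and the kernel of Eq.~(\ref{eq:broad}) attains this order.
For a discrete or exponential kernel, in contrast, $|\ln F+\lambda\mu|\le|\lambda\mu|^2$ when $|\lambda\mu|\le1/2$.
Let $\beta=2\pi/N<1/4$.
By Rouch\'e's theorem $e^{i\beta}F=1$ has a root with $|\lambda\mu-i\beta|<4\beta^2$.
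Since $e^{i\beta}$ is an eigenvalue, this root is a pole of one of the $P_j$ and cannot lie in $\Pi$.
These two kernels therefore give $r\tau\le16\pi^2/N^2$ at every coupling strength.\\

\noindent
\emph{Discussion.}
The mean delay was known to decide whether a synchronized state is stable.
We have shown that, together with the single spectral quantity $D$, it also decides how fast that state can be restored, Eq.~(\ref{eq:law}).
The benefit of shaping the delay depends on the network.
For poorly connected undirected networks the exponential kernel is already asymptotically optimal.
For unidirectional rings a broader kernel gains a factor of order $N$.
For well connected networks the Dickman kernel is asymptotically optimal, and its rate is unbounded exactly when all nontrivial eigenvalues coincide.

Our results concern asymptotic rates of the linearized dynamics, with the same kernel on all links.
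The rate $r$ measures the full return to the synchronized state, including the common phase and the delayed signals.
Phase differences alone may decay faster.
For a discrete delay and strong coupling they decay at any rate below $-\tau^{-1}\ln\max_{j\ge2}|\zeta_j|$, in analogy with Ref.~\cite{timme}, while the common phase relaxes slowly.
We have not determined the bounded term $\vartheta$ in Eq.~(\ref{eq:sharp}) or the best constants in Eq.~(\ref{eq:general}).

Because Eq.~(\ref{eq:hurwitz}) makes no assumption on the kernel, it can also be read in reverse.
On a known network, a measured relaxation rate $r$ implies $\tau+1/\alpha\le8/(rD)$.
This bounds the mean delay from above and the effective coupling from below, even when the delay distribution cannot be observed.

\end{document}
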